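\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Exact Discrete Entropy Monotonicity for Sums with Large Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao's conjecture (2010) on the entropy of sums is shown to hold with no error term. For every $n\ge2$, if $X_1,\ldots,X_{n+1}$ are i.i.d.\ with values in a torsion-free abelian group, and $H(X_1)$ is finite and exceeds a constant depending only on $n$, then
$$
H(X_1+\cdots+X_{n+1})\ge H(X_1+\cdots+X_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr).
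$$
For $n=1$ this is false: the largest possible deficit is $(4+o(1))\exp(-\frac{\pi}{e}e^{2H(X_1)})$, and discrete Gaussians attain it. Neither log-concavity nor any other regularity is assumed. The first step is an explicit version of the conjecture, with an error that is exponentially small in the entropy, uniformly in $n$.
\end{abstract}

\section{Introduction}

\subsection{Monotonicity of Differential Entropy}

Let $X_1,X_2,\ldots$ be i.i.d.\ and put $S_n=X_1+\cdots+X_n$. For a real random variable with density $f$, write $h=-\int f\log f$ for its differential entropy; logarithms are natural. The entropy power inequality of Shannon and Stam \cite{shannon,stam} gives $h(S_2)\ge h(S_1)+\frac12\log2$. Artstein, Ball, Barthe and Naor \cite{abbn} extended this to every $n$:
\begin{equation}\label{abbn}
h(S_{n+1})\ge h(S_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr).
\end{equation}
Thus the convergence of entropy in the central limit theorem \cite{barron} is monotone. We ask when \eqref{abbn} remains true, word for word, for the Shannon entropy $H=-\sum p\log p$ of discrete random variables.

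\subsection{Sumset Theory and Tao's Conjecture}

Constants and uniform distributions on finite subgroups show that the entropy must be large and that torsion must be excluded. Using his inverse sumset theorem for entropy, Tao \cite{tao} proved the case $n=1$ of
\begin{equation}\label{tao}
H(S_{n+1})\ge H(S_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr)-\epsilon
\end{equation}
in torsion-free abelian groups, for $H(X_1)$ large in terms of $\epsilon$. He conjectured \eqref{tao} for $n\ge2$, with a threshold depending on $n$ and $\epsilon$.

Gavalakis \cite{gav} proved the conjecture for log-concave random variables on $\Z$, with the threshold $\log\frac2\epsilon+\log\log\frac2\epsilon+n+27$. He added uniform noise and invoked \eqref{abbn}. The method was extended to $\Z^d$ in \cite{fgr} and to subset sums in \cite{egk}, under regularity assumptions and again with errors exponentially small in the entropy. Liu \cite{liu} recently proved the conjecture in general. For $n=1$, Wang \cite{wang} obtained $\epsilon=O(1/H(X_1))$, in a form that also covers summands with different laws, and asked for the optimal rate. Inequalities without an error term are known for special families such as binomials \cite{hv,sdm}, and with a smaller constant for all integer-valued variables \cite{hat}.

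\subsection{Main results and proof ideas}

In the following statements the $X_i$ are i.i.d., take values in a torsion-free abelian group, and have finite entropy. We begin with an explicit bound, which is also our first tool.

\begin{theorem}\label{rate}
For every $n\ge1$,
$$
H(S_{n+1})\ge H(S_n)+\bigl(1-3\cdot2^{-H(S_n)/6}\bigr)\,\frac12\log\Bigl(\frac{n+1}{n}\Bigr).
$$
In particular, \eqref{tao} holds for all $n$ at once if $H(X_1)\ge9\log\frac1\epsilon+1$.
\end{theorem}

Our main result removes the error term in the whole range of the conjecture.

\begin{theorem}\label{exact}
For every $n\ge2$ there is a constant $H_0(n)$ such that $H(X_1)\ge H_0(n)$ implies
$$
H(S_{n+1})\ge H(S_n)+\frac12\log\Bigl(\frac{n+1}{n}\Bigr).
$$
\end{theorem}

In the remaining case an error is unavoidable, and we find it asymptotically.

\begin{theorem}\label{two}
As $H(X_1)\to\infty$, uniformly over all laws,
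$$
H(X_1+X_2)\ge H(X_1)+\frac12\log2-(4+o(1))\exp\Bigl(-\frac\pi e\,e^{2H(X_1)}\Bigr).
$$
Equality holds for the laws on $\Z$ proportional to $e^{-k^2/2\sigma^2}$, as $\sigma\to\infty$.
\end{theorem}

\begin{remark}
Theorems \ref{exact} and \ref{two} are proved by compactness, so their thresholds are not explicit. We do not know whether $H_0(n)$ can be taken independent of $n$.
\end{remark}

For Theorem \ref{rate} we add Gaussian noise, as in the proofs of \eqref{abbn} in \cite{abbn,mb,tv}, but we let the ratio of the two noise variances vary. No additive combinatorics is needed. The same computation shows that a counterexample to Theorem \ref{exact} with large entropy is nearly Gaussian at some scale. We then show that it may be taken to live on a lattice of small span $v$.

Near the Gaussian we write the excess in Theorem \ref{exact} as a nonnegative gain minus a smooth loss, and compare the two in Hermite coordinates (cf.\ \cite{az}). A component of degree $k\ge3$ gains at least $nk/2$ and loses $n+\frac12$. The lattice causes errors of order smaller than $e^{-n\pi^2/v^2}$. For $n\ge2$ the gain cannot be that small, because the characteristic function of a discrete Gaussian has simple complex zeros and that of $S_n$ does not.

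Section \ref{prelim} collects preliminary facts, and the theorems are proved in Section \ref{proofs}.

\section{Notation and Preliminaries}\label{prelim}

Write $X=X_1$, let $p_k$ be the probability mass function (p.m.f.) of $S_k$, and put
$$
p=p_1,\qquad m=n+1,\qquad\lambda=\tfrac12\log\tfrac mn,\qquad\Delta(X)=H(S_m)-H(S_n)=I(X_m;S_m).
$$
It suffices to prove the lower bounds for real $X$ with finite support. Indeed, let $X'$ be $X$ conditioned on a finite set $A$, with sums $S'_k$. Then $H(S_k)\ge\PP(X\in A)^kH(S_k')$. Entropy is lower semicontinuous, so $H(S_k')\to H(S_k)$ as $A$ exhausts the support. Finally, $A$ generates a copy of some $\Z^d$, which embeds in $\R$.

Let $\gamma_t$ be the $N(0,t)$ density, $\gamma=\gamma_1$, and let $\psi_0,\psi_1,\ldots$ be the orthonormal Hermite polynomials for $\gamma$. For $v>0$ put $\omega=e^{-\pi^2/v^2}$. Poisson summation gives, for complex $z$,
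\begin{equation}\label{poisson}
\sum_{y\in a+v\Z}v\gamma_t(y)e^{izy}=\sum_{k\in\Z}e^{2\pi ika/v}e^{-t(z-2\pi k/v)^2/2}.
\end{equation}
At $z=0$ this equals $1+2\omega^{2t}\cos(2\pi a/v)+O(\omega^{8t})$.

For nonnegative summable $a,b$, let $d(a,b)^2=\sum(\sqrt a-\sqrt b)^2$. This quantity does not increase under convolution with a p.m.f., and for p.m.f.s it is at most the relative entropy $D(a\|b)$. Also,
\begin{equation}\label{hell}
a\le2b+2(\sqrt a-\sqrt b)^2,\qquad
\Bigl|\sum(a-b)\varphi\Bigr|\le2d(a,b)\Bigl(\sum b\varphi^2\Bigr)^{1/2}+d(a,b)^2\sup|\varphi|.
\end{equation}

We use an identity familiar from mismatched decoding \cite{mkls}. Given $q:\R\to(0,\infty)$, put $f=p_n/q$ and $F=p_m/(q*p)$. Both $p(x)q(y)f(y)$ and $p(x)q(y)F(x+y)$ are p.m.f.s on $\R^2$. If $\Gamma_q\ge0$ is the relative entropy of the first with respect to the second, then expanding the logarithm gives
\begin{equation}\label{aux}
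\Delta(X)=\Gamma_q+\E\log q(S_n)-\E\log(q*p)(S_m).
\end{equation}

Let $Z$ be an independent standard Gaussian. For any real $X$ and $s>0$, define
$$
u_k(s)=\E\bigl(\E[Z\mid S_k+\sqrt sZ]^2\bigr)\in(0,1].
$$
This is $s$ times the Fisher information of $S_k+\sqrt sZ$. Hence $u_k$ is continuous and $u_k(s)/s$ is non-increasing. If $X$ has finite support, then $u_k(\infty)=1$, and de Bruijn's identity gives (see \cite{gsv})
\begin{equation}\label{immse}
I_k(s):=I(S_k;S_k+\sqrt sZ)=\frac12\int_s^\infty(1-u_k(t))\frac{dt}t,\qquad I_k(0+)=H(S_k).
\end{equation}
We abbreviate $u=u_n$.

\begin{lemma}\label{fisher}
For any real $X$, any $s>0$ and $1\le\kappa\le m/n$,
$$
u_m(\kappa s)\le u(s)^2+\max\{1/\kappa,\ \kappa n/m\}\,u(s)(1-u(s))\le u(s).
$$
If $u_m(ms/n)=u(s)$ for some $s$, then $X$ is Gaussian or constant.
\end{lemma}

\begin{proof}
Let $T=S_n+\sqrt sZ$, and expand $\rho(T)=\E[Z\mid T]=\sum_kc_k(S_n)\psi_k(Z)$. Then $\E c_0=0$, $\E c_1=u(s)$ and $\sum_k\E c_k^2=u(s)$. With $Z''$ another independent standard Gaussian, let $\sqrt\kappa Z'=Z+\sqrt{\kappa-1}\,Z''$ and $T'=S_m+\sqrt{\kappa s}Z'$. Then
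$$
\E[\rho(T)\mid T']=\kappa^{-1/2}\E[Z'\mid T'],\qquad
\E[\rho(T)\mid X_1,\ldots,X_m,Z']=\sum_k\kappa^{-k/2}c_k(S_n)\psi_k(Z').
$$
When conditioning further on $T'$, symmetry lets us replace $c_k(S_n)$ by $\frac1m\sum_ic_k(S_m-X_i)$. The variance of this average is at most $\frac nm\Var\,c_k(S_n)$, by Hoeffding's variance drop inequality \cite{hoeffding,abbn,mb}. Therefore
$$
u_m(\kappa s)\le\sum_k\kappa^{1-k}\Bigl((\E c_k)^2+\frac nm\Var\,c_k\Bigr),
$$
which gives the bound. For $\kappa=m/n$, equality with $u(s)$ forces $c_k=0$ for all $k\ge2$. Then $\rho$ is affine. Since $\rho$ is a multiple of the logarithmic derivative of the density of $T$, the variable $T$ is Gaussian, and hence so is $X$.
\end{proof}

\section{Proofs of Theorems \ref{rate}, \ref{exact} and \ref{two}}\label{proofs}

\subsection{Gaussian perturbation}

For $1\le\kappa\le m/n$ put
$$
\Phi_\kappa(s)=I_m(\kappa s)-I_n(s)=\frac12\int_s^\infty\bigl(u(t)-u_m(\kappa t)\bigr)\frac{dt}t.
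$$
By Lemma \ref{fisher}, $\Phi_\kappa$ decreases from $\Delta(X)$ to $0$. By \eqref{immse} and the monotonicity of $u(t)/t$,
\begin{equation}\label{shift}
\Phi_1(\kappa s)-\Phi_\kappa(s)=I_n(s)-I_n(\kappa s)\in\Bigl[\tfrac12\log\kappa-\tfrac{\kappa-1}2u(s),\ \tfrac12\log\kappa\Bigr].
\end{equation}
Taking $\kappa=m/n$ gives
\begin{equation}\label{star}
\Delta(X)\ge\Phi_1(ms/n)\ge\Phi_{m/n}(s)+\lambda-\frac{u(s)}{2n}.
\end{equation}
For $\kappa_0=\sqrt{m/n}$ we have $1-1/\kappa_0\ge\frac1{4n}$. So Lemma \ref{fisher} also gives, for $s<s'$,
\begin{equation}\label{logistic}
\int_s^{s'}u(1-u)\frac{dt}t\le8n\bigl(\Phi_{\kappa_0}(s)-\Phi_{\kappa_0}(s')\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
We may assume $\Delta(X)\le\lambda$. By \eqref{star}, $\lambda-\frac{u(s)}{2n}\le\Phi_1(\kappa_0s)\le\lambda$. Since $\kappa_0-1\le\frac1{2n}$, \eqref{shift} gives
$$
-\frac{u(s)}{2n}\le\Phi_{\kappa_0}(s)-\frac\lambda2\le\frac{u(s)}{4n}.
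$$
Hence the integral in \eqref{logistic} is at most $2u(s)+4u(s')$.

Taking $s$ and $s'$ in the set $\{u\le\theta\}$ and exhausting it, we get $\int_{\{u\le\theta\}}u(1-u)\,dt/t\le6\theta$. Thus $\int_{\{\theta/2<u\le\theta\}}(1-u)\,dt/t\le12$ for every $\theta>0$. If $\inf u>2^{-k}$ for an integer $k\geq1$, then summing over $\theta=1,\frac12,\ldots,2^{1-k}$ in \eqref{immse} gives $H(S_n)\le6k$. Consequently
\begin{equation}\label{infu}
\inf u\le2^{1-H(S_n)/6}.
\end{equation}
The theorem follows from \eqref{star}, since $\frac1{2n}\le\frac32\lambda$.
\end{proof}

\subsection{The structure of a counterexample}

From now on $n$ is fixed, and $X$ denotes a sequence of finitely supported real random variables whose index is suppressed. Limits are taken along this sequence. We pass to subsequences and discard initial terms freely. The positive constants $C,c$ do not depend on the index. Call the sequence \emph{critical} if $H(X)\to\infty$ and $\Delta(X)\le\lambda$.

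\begin{lemma}\label{gauss}
After affine changes of variable, a critical sequence has a subsequence converging weakly to $N(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{infu} there are points $s_*$ with $u(s_*)\to0$. Rescale $X$ so that $1$ is the largest solution of $u(s)=\frac12$. Then $s_*<1$ and $\frac12\le u(s_*)/s_*$, so $s_*\to0$. With $\kappa=m/n$, \eqref{star} gives $\Phi_\kappa(s_*)\to0$. Hence $\Phi_\kappa(s)\to0$ for each $s>0$.

Since $u\ge\frac12$ on $[1,\infty)$, \eqref{logistic} gives $I_n(L)\le8n\Phi_{\kappa_0}(L)\le8n\Phi_1(L)$ for $L\ge1$. In particular $I_n(1)\le4$. Given an integer $K$, some $0\le i<K$ has $I_n(\kappa^i)-I_n(\kappa^{i+1})\le4/K$. So \eqref{shift} gives $\Phi_1(\kappa^K)\le4/K+o(1)$. For $L=\kappa^K$ we obtain
$$
I(X;X+\sqrt LZ)\le I_n(L)\le32n/K+o(1).
$$
By Pinsker's inequality, $\PP(|X_1-X_2|>\sqrt L)\le C/\sqrt K+o(1)$. Thus $X$ is tight after centring at a median. Let $Y$ be a weak limit.

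Each $u_k(s)$ converges to the corresponding quantity for $Y$. Indeed, it is the integral over $y$ of
$$
\bigl(\E[(y-S_k)\gamma_s(y-S_k)]\bigr)^2\big/\bigl(s\,\E\gamma_s(y-S_k)\bigr).
$$
This converges pointwise and is bounded by the probability densities $\E[(y-S_k)^2\gamma_s(y-S_k)]/s$, which converge pointwise to a probability density. By Fatou's lemma, $Y$ satisfies $u_m(\kappa s)=u(s)$ for almost every $s$. So $Y$ is Gaussian by Lemma \ref{fisher}. It is not constant, because $u(1)=\frac12$.
\end{proof}

\begin{lemma}\label{lattice}
Suppose $\Delta(X)\le\lambda$ and $X\to N(0,1)$ weakly. There are $x_*\in\R$ and $v\to0$ such that, with $\Lambda_k=kx_*+v\Z$,
$$
\PP(X\in\Lambda_1)\to1,\qquad\sum_{y\in\Lambda_n}|p_n(y)-v\gamma_n(y)|\to0.
$$
\end{lemma}

\begin{proof}
Apply \eqref{aux} with $q=\gamma_n+\theta$. The last two terms together converge to a limit, and this limit tends to $\lambda$ as $\theta\downarrow0$. So $\Gamma_q\to0$ if $\theta\to0$ slowly enough. Viewed as a measure, $f=p_n/q$ then converges vaguely to Lebesgue measure.

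By Pinsker's inequality, $\sum_{x,y}p(x)q(y)|f(y)-F(x+y)|\to0$. Hence there are $L\to\infty$, $\epsilon\to0$ and finite sets $A\subset[-L/8n,L/8n]$ with $p(A)\to1$ and
$$
\sum_{|y|\le L}|f(y)-F(x+y)|\le\epsilon\qquad(x\in A).
$$
Let $nA$ be the $n$-fold sumset and $\Sigma=nA-nA$. Every $z\in\Sigma+\Sigma$ is a sum of $2n$ elements of $A-A$, so
\begin{equation}\label{period}
\sum_{|y|\le L/2}|f(y+z)-f(y)|\le4n\epsilon.
\end{equation}

Let $R\to\infty$ so slowly that the $f$-mass of $[-R-1,R+1]\setminus nA$ tends to zero. The $f$-mass of $[-1,1]$ tends to $2$. So if $z\in\Sigma+\Sigma$ and $|z|\le R$, then \eqref{period} provides a $y$ with $y,y+z\in nA$, and hence $z\in\Sigma$. Thus $\Sigma\cap[-R,R]$ is finite, symmetric, and closed under those sums that stay in $[-R,R]$. It therefore equals $v\Z\cap[-R,R]$, where $v$ is its least positive element. Since $A-A\subset\Sigma$, the set $A\cap[-R/2,R/2]$ lies in one coset $\Lambda_1$ of $v\Z$. The limit law is continuous, so $v\to0$.

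Fix $K$ and average \eqref{period} over $z\in v\Z\cap[-K,K]$. This shows that on $[-K,K]$ the function $f$ is $o(1)$-close in $\ell_1$ to its moving average. At the points of $\Lambda_n\cap[-K,K]$ that average is $v(1+o(1))$ uniformly, by vague convergence. Now multiply by $q$ and let $K$ grow.
\end{proof}

The next lemma says that a rare event which can be detected from the sum increases $\Delta$. Put $\eta=\frac1{4m}$.

\begin{lemma}\label{peel}
Let $\epsilon=\PP(X\in A)>0$, and let $X'$ and $X''$ be $X$ conditioned on $A^c$ and on $A$. Suppose that some $E\subset\R$ satisfies $\PP(X''+S_n'\in E)\ge1-\eta$ and $\PP(S_m'\in E)\le\epsilon^{1-\eta}$, all summands being independent. If $\epsilon$ is small enough in terms of $n$, then
$$
\Delta(X)\ge(1-\epsilon)^m\Delta(X')+\tfrac14\epsilon\log\tfrac1\epsilon.
$$
\end{lemma}

\begin{proof}
Let $B_i=1\{X_i\in A\}$ and $N=\max_{i\le n}B_i$. By the chain rule,
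$$
\Delta(X)\ge I(B_m;S_m)+(1-\epsilon)I(X_m;S_m\mid B_m=0).
$$
We have $\PP(S_m\in E\mid B_m=1)\ge1-\eta-n\epsilon$ and $\PP(S_m\in E)\le\epsilon^{1-\eta}+m\epsilon$. Data processing gives $I(B_m;S_m)\ge(1-2\eta)\epsilon\log\frac1\epsilon-O(\epsilon)$.

Now condition on $B_m=0$. Since $N$ is independent of $X_m$,
$$
I(X_m;S_m)\ge I(X_m;S_m\mid N)-H(N\mid S_m)\ge(1-\epsilon)^n\Delta(X')-H(N\mid S_m).
$$
Bound $H(N\mid S_m)$ by the expected logarithmic loss of the predictor that gives $N=1$ probability $\epsilon^\eta$ on $E$ and $\epsilon$ off $E$. Since
$$
\PP(N=1)\le n\epsilon,\quad\PP(N=1,S_m\notin E)\le n\eta\epsilon+n^2\epsilon^2,\quad\PP(N=0,S_m\in E)\le\epsilon^{1-\eta},
$$
this loss is at most $2n\eta\epsilon\log\frac1\epsilon+O(\epsilon)$. Finally, $1-2\eta-2n\eta=\frac12$.
\end{proof}

Call a sequence $X$ \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $X$ has mean $0$ and variance $1$, each of its moments is bounded, and $X\to N(0,1)$ weakly.
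\item[(R2)] $X$ takes values in $\Lambda_1=x_*+v\Z$, where $v\to0$, and $\Theta:=d(p_n,v\gamma_n)^2\to0$, the sum being over $\Lambda_n$.
\item[(R3)] For some constant $K$ and all $x\ge K$, $\ \PP(\pm X>x)^{1-\eta}\le2\PP(\pm S_m>x-K)$.
\end{itemize}

\begin{proposition}\label{regular}
Let $X^0$ be critical. Along a subsequence there are sets $B$, with $\epsilon_0=\PP(X^0\notin B)\to0$, such that an affine image $X$ of $X^0$ conditioned on $B$ is regular and $\Delta(X)\le\Delta(X^0)-\epsilon_0$.
\end{proposition}

\begin{proof}
Normalise $X^0$ as in Lemma \ref{gauss}. Among subsets $B$ of the support with probability at least $\frac12$, choose one minimising $\Delta(X)+\PP(X^0\notin B)$, where $X$ is $X^0$ conditioned on $B$. Then $\Delta(X)+\epsilon_0\le\Delta(X^0)\le\lambda$. The largest atom of $X$ tends to zero, so $\Delta(X)\ge\lambda-o(1)$ by Theorem \ref{rate}. Hence $\epsilon_0\to0$, and Lemma \ref{lattice} applies to $X$.

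By minimality, removing a further set of probability $\epsilon\le\frac14$ lowers $\Delta$ by at most $\epsilon$. So the hypotheses of Lemma \ref{peel} can never hold for $X$ with $\epsilon$ below a certain constant. Taking $A=\Lambda_1^c$ and $E=\Lambda_m^c$ shows that $X\in\Lambda_1$ almost surely.

Next take $K$ large, so that in particular $\PP(|S_n|\ge K)\le\eta/2$. For $x\ge K$ let $A=(x,\infty)$ and $E=(x-K,\infty)$. The first hypothesis of Lemma \ref{peel} holds, so the second fails. This gives (R3) for the right tail, and the left tail is symmetric.

By (R3), $\PP(\pm X>2mx)^{1-\eta}\le2m\PP(\pm X>x)$ for $x\ge K$. Together with tightness, this gives $\PP(|X|>2mx)=o(\PP(|X|>x))$ as $x\to\infty$, uniformly along the sequence. So all moments are bounded, and the mean and variance tend to $0$ and $1$. Standardising $X$ preserves the other properties, after enlarging $K$.
\end{proof}

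\subsection{Estimates near the discrete Gaussian}

Let $X$ be regular, and define
$$
r=\gamma_n*p,\qquad g=\log(r/\gamma_m),\qquad\Gamma=\Gamma_{\gamma_n}.
$$
Since $\E S_k^2=k$, identity \eqref{aux} becomes
\begin{equation}\label{gainloss}
\Delta(X)-\lambda=\Gamma-\E g(S_m).
\end{equation}
By \eqref{hell},
\begin{equation}\label{tailn}
\PP(\pm S_n>y)\le C\bigl(e^{-y_+^2/2n}+\Theta\bigr),\qquad y\in\R.
\end{equation}
The first two lemmas bound the gain $\Gamma$ from below.

\begin{lemma}\label{poincare}
$\Theta\le C(\Gamma+\omega^{4n})$.
\end{lemma}

\begin{proof}
Let $Q$ be the measure $p(x)v\gamma_n(y)$ on $\Lambda_1\times\Lambda_n$, and let $\|\cdot\|$ be the norm of $L^2(Q)$. For bounded functions $\alpha=\alpha(y)$ and $\beta=\beta(x+y)$, put $\mathcal E=\|\alpha-\beta\|^2$. We claim that $\|\alpha-c_0\|^2\le C\mathcal E$, where $c_0$ is the average of $\alpha$ over $\Lambda_n\cap[-L,L]$ for a suitable constant $L$.

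Granting this, take $\alpha=\sqrt{p_n/v\gamma_n}$ and $\beta=\sqrt{p_m/vr}$, so that $\mathcal E\le\Gamma$. We have $\|\alpha\|=1$, $\|1\|=1+O(\omega^{2n})$ and $c_0\ge0$. Hence $|c_0-1|\le C(\sqrt\Gamma+\omega^{2n})$, and the lemma follows because $\Theta=\|\alpha-1\|^2$.

To prove the claim, subtract $c_0$ from both functions. Choose $K$ with $\PP(|X|>K)\le\frac1{100}$. For $s\ge K+2$,
$$
Q(|x|\le K\mid x+y=s)\le\frac{\gamma_n(s-K)}{\PP(K+1<X<K+2)\,\gamma_n(s-K-1)},
$$
and similarly for negative $s$. Fix $L$ so that this conditional probability is at most $\frac1{100}$ whenever $|s|>L-K$. Splitting according to whether $|x|>K$ and using Cauchy--Schwarz, we get $\int_{|y|>L}|\alpha\beta|\,dQ\le\frac15\|\alpha\|\|\beta\|$. Since $\|\alpha-\beta\|=\sqrt{\mathcal E}$, it follows that
$$
\|\alpha\|^2\le\int_{|y|\le L}\alpha^2\,dQ+\tfrac15\|\alpha\|^2+\tfrac65\|\alpha\|\sqrt{\mathcal E}.
$$

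It remains to bound the integral by $C\mathcal E$. Let $\tilde p$ be the restriction of $p$ to $[-K',K']$, and let $\pi(z)=\sum_y\tilde p^{*n}(y+z)\tilde p^{*n}(y)$. By (R2), $\tilde p^{*n}$ is as close as we wish to $v\gamma_n$ in $\ell_1$ when the constant $K'$ is large. So we can arrange that $\pi\ge cv$ on $v\Z\cap[-2L,2L]$. Put
$$
e(x)=\sum_{|y|\le L+2nK'}v(\alpha(y)-\beta(x+y))^2,
$$
so that $\sum p(x)e(x)\le C\mathcal E$. If $z=\sum_{i\le n}(x_i-x_i')$ with $|x_i|,|x_i'|\le K'$, telescoping gives
$$
\sum_{|y|\le L}v(\alpha(y+z)-\alpha(y))^2\le2n\sum_i(e(x_i)+e(x_i')).
$$
Integrating against $\tilde p^{\otimes2n}$ yields $\sum_{|y|,|y'|\le L}v^2(\alpha(y)-\alpha(y'))^2\le C\mathcal E$. As $\alpha$ has average zero on $[-L,L]$, this is the required bound.
\end{proof}

\begin{lemma}\label{forced}
If $n\ge2$, then $\Theta\ge c\,\omega^n$.
\end{lemma}

\begin{proof}
Suppose $\Theta=o(\omega^n)$ along a subsequence, so that $\|p_n-v\gamma_n\|_1=o(\omega^{n/2})$. For a suitable constant $K$ we have $\PP(\pm X>x)\le2\PP(\pm S_n>x-K)$. So \eqref{tailn} gives $\PP(|X|>2\pi n/v)=o(\omega^n)$.

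Consider the entire function $\phi(z)=\E[e^{izX};|X|\le2\pi n/v]$. When $\operatorname{Im}z=O(v)$, the factor $e^{izy}$ is bounded on $|y|\le2\pi n^2/v$. Therefore $\phi(z)^n=\sum_{\Lambda_n}v\gamma_n(y)e^{izy}+o(\omega^{n/2})$ for such $z$. By \eqref{poisson}, along a further subsequence,
$$
\omega^{-n/2}\phi(\pi/v+v\zeta)^n\longrightarrow e^{-n\pi\zeta}+e^{i\vartheta}e^{n\pi\zeta}
$$
locally uniformly in $\zeta\in\mathbb C$, for some real $\vartheta$. The limit has simple zeros, while every zero on the left has multiplicity at least $n$. This contradicts Hurwitz's theorem.
\end{proof}

The third lemma shows that $r/\gamma_m$ is close to $1$ on an interval whose complement has negligible probability.

\begin{lemma}\label{zone}
Let $0<\delta\to0$ with $\Theta\le C\delta$, and put $\ell=\log\frac1\delta$. There is a constant $b>1$ such that, with $s_1=b\sqrt{2m\ell}$, $\Omega=[-s_1,s_1]$ and $x_1=\frac{m+1}{2m}s_1$:
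\begin{itemize}
\item[(i)] $g,g',g''\to0$ uniformly on $[-s_1-1,s_1+1]$;
\item[(ii)] $\sum_{s\in\Lambda_m\setminus\Omega}(p_m+vr+v\gamma_m)(s)\,|s|^k=o(\delta)$ for each fixed $k\ge0$;
\item[(iii)] $\PP(|X|>x_1)=O(\delta^{3/4})$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat right tails; each bound also holds for $-X$. Write $A\preceq B$ if $A\le\delta^{-o(1)}B$ uniformly in the parameters. This notation absorbs factors $e^{O(\sqrt\ell)}$. Put $T(x)=\PP(X>x)$, $t_0=\sqrt{2\ell/m}$ and $s_0=mt_0$.

\emph{Step 1: tails.} Since $T(x)^n\le\PP(S_n>nx)$, \eqref{tailn} gives
\begin{equation}\label{subg}
T(x)\le Ce^{-x^2/2},\qquad0\le x\le\sqrt{2\ell/n}.
\end{equation}
For $0\le s\le s_0$ and $0\le t\le s/m$ we claim that
\begin{equation}\label{unbal}
\PP\bigl(S_m>s,\ \min_{i\le m}X_i\le t\bigr)\preceq\delta+\exp\Bigl(-\frac{s^2}{2m}-\frac m{2n}\Bigl(t-\frac sm\Bigr)^2\Bigr).
\end{equation}
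To see this, sum over $i$ and over the events $X_i\le0$ and $X_i\in(x,x+1]$, for integers $0\le x\le t$. Apply \eqref{subg} to $X_i$ and \eqref{tailn} to the other summands, and use
$$
\frac{x^2}2+\frac{(s-x)^2}{2n}=\frac{s^2}{2m}+\frac m{2n}\Bigl(x-\frac sm\Bigr)^2.
$$
Taking $t=s/m$ in \eqref{unbal} and adding $T(t)^m$ gives $\PP(S_m>s)\preceq e^{-s^2/2m}$. By (R3), there is then a constant $\theta_0>0$ with $T((1-\theta_0)s_0)\le\delta^{1+c}$.

Fix $b'$ with $1<b'<\sqrt{m/n}$, and put $t_2=b't_0$. Let $t_2\le x\le(1-\theta_0)s_0$ and $s=(1-\theta)s_0$, where $0<\theta<\theta_0/2$. On the event $\{X_m>x,\ s-x<S_n\le s-x+1\}$ we have $S_m>s$ and
$$
\min_iX_i\le\frac{s_0-t_2}n=\frac{m-b'}n\,t_0.
$$
Since $\frac{m-b'}n<1$, \eqref{unbal} shows that this event has probability $\preceq\delta$ once the constant $\theta$ is small enough. On the other hand, \eqref{hell} gives $e^{-(s-x)^2/2n}\preceq\PP(s-x<S_n\le s-x+1)+\delta$. Hence $T(x)e^{-(s-x)^2/2n}\preceq\delta$. Moreover $(s_0-x)^2-(s-x)^2\ge\theta\theta_0s_0^2$. Combining the two ranges of $x$, we find a constant $c_1>0$ with
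$$
T(x)e^{-(s_0-x)_+^2/2n}\le\delta^{1+c_1}\qquad\text{for all }x\ge t_2.
$$

Choose $b\in(1,b')$ with $b^2<1+\min\{c_1,1/m\}$. The function $s\mapsto s^2/2m-(s-x)_+^2/2n$ increases on $[0,mx]$. So for $0\le s\le s_1$ and $x\ge t_2$,
$$
T(x)e^{-(s-x)_+^2/2n}\le\delta^{1+c_1-b^2}e^{-s^2/2m}.
$$
Sum this over unit intervals, and use \eqref{tailn} together with $\PP(|X|>t_2)\le C\delta^{1/m}$. For each fixed $K$ and all $0\le s\le s_1$ we obtain
\begin{equation}\label{far}
\sum_{|x|>t_2}p(x)e^{-(s-K-|x|)_+^2/2n}+\PP\bigl(S_m\ge s-K,\ \max_i|X_i|>t_2\bigr)\le\delta^c\gamma_m(s).
\end{equation}

\emph{Step 2: tilting.} Take any sequence $s=mt\in[0,s_1]$. Let $\pi_k$ give mass $p_k(y)e^{ty-kt^2/2}$ to the point $y-kt$, so that $\pi_k=\pi_1^{*k}$. Let $\mu$ be the part of $\pi_1$ that comes from $|y|\le t_2$.

The same tilt sends $v\gamma_n(y)$ to $v\gamma_n(y-nt)$. For $|y|\le nt_2$ the tilting factor is at most $\delta^{-nb'^2/m}e^{-(y-nt)^2/2n}$, and $nb'^2/m<1$. So $\Theta\le C\delta$ and \eqref{hell} imply that $\pi_n\to\gamma_n$ vaguely and that $\mu^{*n}([y,y+n])\le Ce^{-y^2/4n}$. Since $\mu([y,y+1])^n\le\mu^{*n}([ny,ny+n])$, the measures $\mu$ are bounded and tight. Let $\mu_\infty$ be a weak limit, of total mass $M$.

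From $\mu^{*n}\le\pi_n$ we get $\mu_\infty^{*n}\le\gamma_n$. By \eqref{far}, $\pi_m-\mu^{*m}\to0$ on bounded sets. As $\pi_m\ge\mu*\pi_n$, this gives $\mu_\infty^{*m}\ge\mu_\infty*\gamma_n$. Thus $M^n\le1$ and $M^m\ge M$. So either $M=0$, or $M=1$ and $\mu_\infty^{*n}=\gamma_n$. In both cases $\mu_\infty=M\gamma$.

By \eqref{far} again, uniformly for complex $|z|\le2$,
$$
\frac{r(s+z)}{\gamma_m(s+z)}=\int\frac{\gamma_n(z-y)}{\gamma_m(z)}\,\mu(dy)+o(1)\longrightarrow M.
$$
At $s=0$ the limit is $1$, by (R1). No sequence of points of $[0,s_1]$ can have $r/\gamma_m=\frac12$, so by the intermediate value theorem $M=1$ always. Cauchy's estimates now give (i).

\emph{Step 3.} By (i) and \eqref{far}, $W:=\sum_xp(x)e^{-(s_1-x)_+^2/2n}\le Cr(s_1)+T(s_1)\le C\delta^{b^2}$. We have $\sum_{s>s_1}vr(s)\le CW$. If $S_m>s_1$, then some $X_i$ exceeds $t_0$, so \eqref{tailn} gives
$$
\PP(S_m>s_1)\le CW+C\delta T(t_0)\le C\delta^{b^2}.
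$$
Now (ii) follows from H\"older's inequality and (R1). Finally $T(x_1)\le We^{(s_1-x_1)^2/2n}$, and $(s_1-x_1)^2/2n\le b^2\ell/4$. This proves (iii).
\end{proof}

\subsection{Completion of the proofs}

We write $\|\varphi\|^2=\int\gamma_m\varphi^2$ and $\|\varphi\|_v^2=\sum_{\Lambda_m}v\gamma_m\varphi^2$, and put $\tilde\psi_k(s)=\psi_k(s/\sqrt m)$.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $n\ge2$ and suppose the theorem fails. By Proposition \ref{regular} there is a regular sequence with $\Delta(X)\le\lambda$. By \eqref{gainloss}, $\Gamma\le\E g(S_m)$. Since $g\to0$ locally uniformly and $g(s)\le C+s^2$, (R1) gives $\Gamma\to0$.

Put $\delta=\Gamma$. Lemmas \ref{poincare} and \ref{forced} give $c\,\omega^n\le\Theta\le C\delta$, so Lemma \ref{zone} applies. We will obtain the contradiction $\E g(S_m)\le(\frac56+o(1))\delta$.

Let $G=e^g-1$. Since $d(p_m,vr)^2\le\Theta$, \eqref{hell} shows that for $\varphi$ vanishing outside $\Omega$,
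\begin{equation}\label{weights}
\Bigl|\sum(p_m-vr)\varphi\Bigr|\le C\sqrt\delta\,\|\varphi\|_v+C\delta\sup|\varphi|.
\end{equation}

\emph{Step 1: the gain controls $G'$.} Let $P_s$ be the law of $X_m$ given $S_m=s$, and let $Q_s(x)=p(x)\gamma_n(s-x)/r(s)$. Then $\Gamma=\sum_sp_m(s)D(P_s\|Q_s)$. By symmetry, $P_s$ has mean $s/m$. Hence, for real $z$,
$$
0\le D(P_s\|Q_{s+z})=D(P_s\|Q_s)+g(s+z)-g(s)+\frac{z^2}{2nm}.
$$
For $s\in\Omega$ take $z=-nmg'(s)$. Lemma \ref{zone}(i) gives $D(P_s\|Q_s)\ge(\frac{nm}2-o(1))G'(s)^2$. Sum over $s$ and apply \eqref{weights} to $\varphi=G'^21_\Omega$. We obtain
\begin{equation}\label{deriv}
\frac{nm}2\|G'1_\Omega\|_v^2\le(1+o(1))\delta.
\end{equation}

\emph{Step 2: from the lattice to the line.} Let $G_0(s)=\sum_{|x|\le x_1}p(x)\gamma_n(s-x)/\gamma_m(s)-1$. Completing the square gives
\begin{equation}\label{mixture}
\frac{p(x)\gamma_n(s-x)}{\sqrt{\gamma_m(s)}}=w(x)e^{-(s-s_x)^2/2\tau},\qquad s_x=\frac{2mx}{m+1},\quad\tau=\frac{2nm}{m+1},
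\end{equation}
with $w(x)\ge0$. Note that $|x|\le x_1$ exactly when $s_x\in\Omega$.

For $|x|\le x_1$ and $s\ge s_1$, the function \eqref{mixture} is at most $e^{-(s-s_1)^2/2\tau}$ times its value at $s_1$. For $x>x_1$ and $s\le s_1$, it is at most its value at $s_1$. These values at $s_1$ sum to at most $2\sqrt{\gamma_m(s_1)}$, by Lemma \ref{zone}(i). The same holds at $-s_1$. Differentiating $\gamma_n(s-x)/\gamma_m(s)$ multiplies it by $(x-s/m)/n$. This factor is $O(|s|+s_1)$ for $|x|\le2s_1$, while $\sum_{x>2s_1}p(x)x\gamma_n(s_1-x)\le Cs_1\gamma_m(s_1)$. Altogether,
\begin{equation}\label{cut}
\|G1_\Omega-G_0\|_v^2+\|G'1_\Omega-G_0'\|_v^2\le Cs_1^3\gamma_m(s_1)=o(\delta).
\end{equation}

The total weight $w$ of the centres $s_x$ in a unit interval $J\subset\Omega$ is at most $C\sup_J\sqrt{\gamma_m}$, again by Lemma \ref{zone}(i). So $\sum_{|x|\le x_1}w(x)\le C$. Let $\varphi$ be $G_0'$, or $G_0$ minus a polynomial of bounded degree with bounded coefficients. The Fourier transform of $\sqrt{\gamma_m}\varphi$ is then at most $Cs_1(1+|\xi|)^Ce^{-\tau\xi^2/2}$. We have $\tau>n$ and $\delta\ge c\,\omega^n$, and in particular $s_1\le C/v$. So Lemma \ref{sampling}(ii) in the Appendix gives
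\begin{equation}\label{same}
\|\varphi\|_v=\|\varphi\|+o(\sqrt\delta).
\end{equation}

Expand $G_0=\sum_ka_k\tilde\psi_k$, so that $\|G_0'\|^2=\frac1m\sum ka_k^2$. By \eqref{deriv}, \eqref{cut} and \eqref{same},
\begin{equation}\label{modes}
\frac n2\sum_kka_k^2\le(1+o(1))\delta.
\end{equation}
Put $e_k=\int r\tilde\psi_k=m^{-k/2}\E\psi_k(X)$. Lemma \ref{zone}(iii) and H\"older's inequality give $a_0=o(\sqrt\delta)$, and $a_k=e_k+o(\sqrt\delta)$ for each fixed $k\ge1$. By (R1), $e_1=e_2=0$. Thus
\begin{equation}\label{normG}
A:=\|G_0\|^2\le\frac{2+o(1)}{3n}\,\delta.
\end{equation}

\emph{Step 3: the loss.} Since $g(s)\le C+s^2$, Lemma \ref{zone}(ii) gives
$$
\E g(S_m)\le\sum_\Omega vrg+\sum_\Omega(p_m-vr)g+o(\delta).
$$
On $\Omega$ we have $rg=\gamma_m(G+(\frac12+o(1))G^2)$. By \eqref{poisson} and Lemma \ref{zone}(ii),
$$
\sum_\Omega v\gamma_mG=\sum_\Omega v(r-\gamma_m)=O(\omega^{2n})+o(\delta)=o(\delta).
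$$
Hence $\sum_\Omega vrg=\frac12A+o(\delta)$.

For the second sum, fix $K$ and let $P=\sum_{k=1}^Ke_k\tilde\psi_k$. Its coefficients are $O(\sqrt\delta)$, so $\sup_\Omega|g-P|\to0$. By \eqref{cut}, \eqref{same} and \eqref{modes}, $\|(g-P)1_\Omega\|_v^2\le C\delta/K+o(\delta)$, with $C$ independent of $K$. So \eqref{weights} and Lemma \ref{zone}(ii) give
$$
\sum_\Omega(p_m-vr)g\le\sum_{\Lambda_m}(p_m-vr)P+C\delta/\sqrt K+o(\delta).
$$
The addition formula for Hermite polynomials expresses $\E\tilde\psi_k(S_m)$ as $me_k$ plus products of at least two of $e_1,\ldots,e_k$. Thus $\E\tilde\psi_k(S_m)=me_k+O(\delta)$. Differentiating \eqref{poisson} gives $\sum_{\Lambda_m}vr\tilde\psi_k=e_k+O(v^{-k}\omega^{2n})$. Therefore
$$
\sum_{\Lambda_m}(p_m-vr)P=n\sum_{k=1}^Ke_k^2+o(\delta)\le nA+o(\delta).
$$
Since $K$ is arbitrary, \eqref{normG} yields
$$
\E g(S_m)\le\Bigl(n+\frac12\Bigr)A+o(\delta)\le\Bigl(\frac{2n+1}{3n}+o(1)\Bigr)\delta.
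$$
For $n\ge2$ we have $\frac{2n+1}{3n}\le\frac56$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Now $n=1$. We first show that every regular sequence satisfies
\begin{equation}\label{four}
\lambda-\Delta(X)\le(4+o(1))\omega^2.
\end{equation}
Put $\delta=\Theta+\omega^2$ and apply Lemma \ref{zone}. Write $p=v\gamma(1+\varphi)^2$, so that $\Theta=\sum v\gamma\varphi^2$. For functions on $\Lambda_1$, define $[\alpha,\beta]=((v\gamma\alpha)*(v\gamma\beta))/(v\gamma_2)$. With $w=\sqrt{v\gamma p}$, put
$$
B=\frac{w*w}{v\gamma_2}-1=U+2Y+[\varphi,\varphi],\qquad U=[1,1]-1,\quad Y=[\varphi,1].
$$
The relative entropy of the law of $X_1$ given $S_2=s$, with respect to $w(x)w(s-x)/(w*w)(s)$, is nonnegative. Averaging this over $s$ gives
\begin{equation}\label{bhat}
\lambda-\Delta(X)\le\E\log(1+B(S_2)).
\end{equation}

\emph{Step 1: the terms of $B$.} By \eqref{poisson} with $t=\frac12$, we have $U(2x_*+kv)=2\omega(-1)^k+O(\omega^4)$. By Cauchy--Schwarz, $\|[\varphi,\varphi]\|_v=O(\delta)$. Mehler's formula gives
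$$
Y=\sum_k2^{-k/2}\beta_k\tilde\psi_k,\qquad\beta_k=\sum_{\Lambda_1}v\gamma\varphi\psi_k.
$$
By Lemma \ref{sampling}(i), the $k$-th term has norm $\|\cdot\|_v$ at most $C(k+1)2^{-k/2}\sqrt\Theta$. So $Y/\sqrt\delta$ is approximated in this norm, uniformly along the sequence, by polynomials of bounded degree with bounded coefficients. It follows that $B^2/\delta$ is uniformly integrable with respect to $v\gamma_2$. Since $U$ alternates in sign, it also follows that $\sum v\gamma_2UY=o(\delta)$.

For $k\le2$ we have $2\beta_k=\sum(p-v\gamma)\psi_k-\sum v\gamma\varphi^2\psi_k$. The first sum is $O(\omega^2/v^2)$, by (R1) and \eqref{poisson}. The second is $O(\Theta^{3/4})$, by H\"older's inequality and $v\gamma\varphi^2\le p+v\gamma$. So $\beta_0,\beta_1,\beta_2=o(\sqrt\delta)$. Any fixed number of Hermite polynomials are asymptotically orthonormal on the lattice, and Bessel's inequality gives
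$$
\|Y\|_v^2\le\tfrac18\Theta+o(\delta).
$$
Finally, $\sum w=\frac12(1+\sum v\gamma-\Theta)$, so \eqref{poisson} gives $\sum v\gamma_2B\le2\omega^2-\Theta+o(\delta)$.

\emph{Step 2: expansion of \eqref{bhat}.} By Cauchy--Schwarz, $1+B\le e^g$. Fix a small $\theta>0$ and let $\tilde B$ be $B$ clipped to $[-\theta,\theta]$. By Lemma \ref{zone}(i) and (ii), replacing $B$ by $\tilde B$ lowers the right side of \eqref{bhat} by at most $o(\delta)$. By uniform integrability, $\|B-\tilde B\|_v^2$ and $\sum v\gamma_2|B-\tilde B|$ are $o(\delta)$. Also, $p_2$ differs from $v\gamma_2(1+U+4Y)$ by $O(\delta)$ in $\ell_1$. Expanding the logarithm to second order gives
\begin{align*}
\lambda-\Delta(X)&\le\sum v\gamma_2\Bigl(B+(U+4Y)(U+2Y)-\tfrac12(U+2Y)^2\Bigr)+C\theta\delta+o(\delta)\\
&\le2\omega^2-\Theta+\tfrac12\|U\|_v^2+6\|Y\|_v^2+C\theta\delta+o(\delta)\\
&\le4\omega^2-\tfrac14\Theta+C\theta\delta+o(\delta).
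\end{align*}
As $\theta$ is arbitrary, \eqref{four} follows.

\emph{Step 3: general laws.} It suffices to treat a critical sequence $X^0$, along a subsequence. Take $X$ and $\epsilon_0$ from Proposition \ref{regular}. By \eqref{four},
$$
\lambda-\Delta(X^0)+\epsilon_0\le(4+o(1))\omega^2.
$$
In particular $\epsilon_0=O(\omega^2)$. Let $H''$ be the entropy of the discarded part of $X^0$, and let $h_2$ be the binary entropy function. Then
\begin{align*}
H(X^0)&=H(X)+\epsilon_0(H''-H(X))+h_2(\epsilon_0),\\
H(X_1^0+X_2^0)&\ge(1-\epsilon_0)^2(H(X)+\Delta(X))+(2\epsilon_0-\epsilon_0^2)H''.
\end{align*}
Subtracting gives $\lambda\ge(1-\epsilon_0)^2\Delta(X)+\epsilon_0(1-\epsilon_0)(H''-H(X))-h_2(\epsilon_0)$. Together with \eqref{four}, this shows that $H(X^0)\le H(X)+O(\omega^2/v^2)$. Comparing $p$ with $v\gamma$ gives $H(X)\le\frac12\log(2\pi e/v^2)+O(\omega^2)$. Hence $\frac\pi ee^{2H(X^0)}\le2\pi^2/v^2+o(1)$, that is,
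$$
\omega^2\le(1+o(1))\exp\Bigl(-\frac\pi ee^{2H(X^0)}\Bigr).
$$
This proves the lower bound.

\emph{Step 4: sharpness.} Let $v=1/\sigma$ and $p=v\gamma/N$ on $v\Z$, where $N=1+2\omega^2+O(\omega^8)$. Then $p_2=v\gamma_2(1+U)/N^2$. Since $X$ has mean zero,
$$
\Delta(X)=\lambda+\log N-N^{-2}\sum v\gamma_2(1+U)\log(1+U).
$$
Here $\sum v\gamma_2U=N^2-\sum v\gamma_2=4\omega^2+O(\omega^4)$, and $\frac12\sum v\gamma_2U^2=2\omega^2+O(\omega^3)$. Thus $\Delta(X)=\lambda-4\omega^2+O(\omega^3)$. By \eqref{poisson}, $H(X)=\frac12\log(2\pi e/v^2)+O(\omega^2/v^2)$. So $\omega^2=(1+o(1))\exp(-\frac\pi ee^{2H(X)})$, as required.
\end{proof}

\appendix
\section{An Elementary Lemma}

The following comparison of sums and integrals was used in the last two proofs.

\begin{lemma}\label{sampling}
Let $F$ be a real Schwartz function, $0<v\le1$, $a\in\R$, and $N_v=(\sum_{y\in a+v\Z}vF(y)^2)^{1/2}$.
\begin{itemize}
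\item[(i)] $N_v^2\le\|F\|_2^2+2v\|F\|_2\|F'\|_2$. In particular, for $t\ge1$ and $F=\sqrt{\gamma_t}\,\psi_k(\cdot/\sqrt t)$, we have $N_v\le C\sqrt{k+1}$.
\item[(ii)] If $|\hat F(\xi)|\le M(1+|\xi|)^ke^{-\tau\xi^2/2}$ for all $\xi$, then $\bigl|N_v-\|F\|_2\bigr|\le C_{k,\tau}Mv^{-k-1}\omega^{\tau/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), sum the inequality $vF(y)^2\le\int_y^{y+v}(F^2+2v|FF'|)$ over $y$. For the Hermite function, $\|F\|_2=1$ and $\|F'\|_2^2=(2k+1)/4t$.

For (ii), translate $F$ so that $a=0$. By Poisson summation and Parseval's identity,
$$
N_v^2=\frac1{2\pi}\int_{-\pi/v}^{\pi/v}\Bigl|\sum_{j\in\Z}\hat F(\xi+2\pi j/v)\Bigr|^2d\xi.
$$
By the triangle inequality and Plancherel's theorem, $|N_v-\|F\|_2|$ is at most twice the sum, over $j\ne0$, of the $L^2$ norms of $\hat F$ on the intervals $[(2j-1)\pi/v,(2j+1)\pi/v]$. The hypothesis bounds this sum as claimed.
\end{proof}

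\end{document}
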